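\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\expect}[1]{\mathbb{E}\big[#1\big]}
\newcommand{\iprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\xLP}{\widehat{x}_{\mathrm{F2F}}}

\title{Hidden Hamiltonian Cycle Recovery via Alternating Walks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the edges of the complete graph on $n$ vertices carry independent
measurements, with law $P_n$ along an unknown Hamiltonian cycle and law $Q_n$
elsewhere. Bagaria, Ding, Tse, Wu and Xu proved that the fractional $2$-factor linear
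program finds the cycle with high probability whenever $\alpha_n-\log n\to\infty$, where
$\alpha_n$ is the R\'enyi divergence of order $\frac12$ between the two laws. We give a
short, self-contained proof of this theorem, with the improved error bound
$(8ne^{-\alpha_n})^{3/2}$.

The proof uses no information about the extreme points of the linear program. We
subtract $\log(n/2)$ from every log likelihood ratio and cut alternating walks at their
first repeated vertex. The resulting pieces have no repeated edges, so one union bound
shows that they all have negative score. The best scores of alternating walks are
therefore finite, and they yield an explicit dual certificate.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An optimization problem that is hard in the worst case may become easy when its input
is a noisy observation of a planted solution. Sometimes a convex relaxation finds that
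solution essentially as soon as the data determine it. For the traveling salesman
problem (TSP), this was established by Bagaria, Ding, Tse, Wu and Xu~\cite{BDTWX} in
the following model, which they proposed for ordering fragments in genome assembly.

\begin{definition}[Hidden Hamiltonian cycle model \cite{BDTWX}]\label{def:model}\hfill

\noindent{\bf Given:} An integer $n\ge3$ and probability distributions $P=P_n$ and
$Q=Q_n$ on a common measurable space.\\
{\bf Observation:} Independent random variables $A_e$, one for each edge of the complete
graph on $[n]$, with law $P$ along an unknown Hamiltonian cycle $C^*$ and law $Q$
elsewhere.\\
{\bf Inference Problem:} Determine $C^*$.
\end{definition}

Let $x^*\in\{0,1\}^{\binom n2}$ be the indicator vector of the edges of $C^*$. Let $p$
and $q$ be the densities of $P$ and $Q$ with respect to $P+Q$, and give edge $e$ the
weight $w_e\triangleq\log\big(p(A_e)/q(A_e)\big)$. Maximizing the likelihood means
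finding a heaviest Hamiltonian cycle, which is an instance of TSP. The \emph{fractional
$2$-factor} (F2F) linear program (LP) keeps only the degree constraints:
\begin{align}
\xLP=\arg\max_x\ &\iprod{w}{x}\label{eq:F2F}\\
\text{s.t. }\ &\textstyle\sum_{j\ne i}x_{ij}=2\quad\text{for all }i\in[n],\nonumber\\
&x_e\in[0,1]\quad\text{for all }e.\nonumber
\end{align}
We write $\xLP=x^*$ for the event that $x^*$ is the unique optimum, that is,
$\iprod{w}{x-x^*}<0$ for every feasible $x\ne x^*$.\footnote{We do not assume that $P$
and $Q$ are mutually absolutely continuous. Almost surely, $w_e=+\infty$ occurs only on
$C^*$ and $w_e=-\infty$ only off $C^*$, and we work on this event throughout. With the
convention $0\cdot\infty=0$, each term of $\iprod{w}{x-x^*}$ then lies in
$[-\infty,\infty)$. In effect, the LP fixes $x_e=1$ when $w_e=+\infty$ and $x_e=0$ when
$w_e=-\infty$.}
Our purpose is to give a short proof of the following statement, whose last sentence is
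the main theorem of~\cite{BDTWX}.

\begin{theorem}\label{thm:main}
Let $\alpha_n\triangleq-2\log\int\sqrt{\diff P\,\diff Q}$. For all $n\ge3$, all $P$ and
$Q$, and every hidden cycle,
\begin{equation}\label{eq:main}
\prob{\xLP=x^*}\ge1-\big(8ne^{-\alpha_n}\big)^{3/2}.
\end{equation}
In particular, if $\alpha_n-\log n\to+\infty$, then $\min_{x^*}\prob{\xLP=x^*}\to1$.
\end{theorem}

For example, if $P=N(\mu,1)$ and $Q=N(0,1)$, then $\alpha_n=\mu^2/4$ and the condition
reads $\mu^2-4\log n\to+\infty$. Under a regularity assumption on $P$ and $Q$, no
estimator succeeds with high probability unless $\alpha_n\ge(1+o(1))\log n$
\cite[Corollary~1]{BDTWX}.\footnote{Numbered references to \cite{BDTWX} follow the arXiv
version of April 2018.}

The only earlier proof that we know is the original one \cite[Section~5]{BDTWX}. It
starts from the half-integrality of the extreme points of \eqref{eq:F2F} and encodes
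each of them as a bicolored multigraph. An induction on alternating Eulerian circuits
decomposes this multigraph into homomorphic images of trees of blossoms. The trees and
their embeddings are then counted, and a two-stage large deviation bound treats double
and single edges separately. The proof below needs none of these steps. It counts only
paths with one closing edge, and its only probabilistic tools are Markov's inequality
and the union bound.

The shorter argument also gives somewhat more. First, its error bound decays like
$e^{-\frac32(\alpha_n-\log n)}$, compared with $e^{-\frac18(\alpha_n-\log n)}$ in
\cite[Section~5.4]{BDTWX}. Second, it exhibits a dual certificate that works down to the
threshold, whereas the certificate of \cite[Section~4.1]{BDTWX} loses a constant factor.
Third, it applies to any hidden graph with known degrees.

Section~\ref{sec:related} describes the earlier ideas on which we draw, and
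Section~\ref{sec:techniques} explains the approach. The complete proof is in
Section~\ref{sec:proof}, which can be read directly after Theorem~\ref{thm:main}.
Section~\ref{sec:extension} treats other hidden graphs.

\section{Related Work}
\label{sec:related}

The works below are cited for credit and context. No result from them is used in the
proof.

\paragraph{Union bounds for planted subgraphs}
As a warm-up, \cite[Section~4.2]{BDTWX} analyzes the \emph{integer} $2$-factor program by
combining a Chernoff bound at parameter $\frac12$ with a count in which a vertex has $n$
possible labels, or only $2$ if it is joined to a labeled vertex by a hidden edge. We
take both devices, and the red and blue coloring, from that paper. Our contribution is
a reduction that makes them sufficient for the LP. Later work has determined recovery
thresholds for nearest neighbor graphs~\cite{DWXY-NN}, matchings~\cite{DWXY-match},
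$k$-factors~\cite{GSXY} and general sparse families~\cite{HL}.

\paragraph{Blossoms and alternating walks}
Odd alternating cycles with an attached stem go back to Edmonds~\cite{Edmonds}.
Sanghavi~\cite{Sanghavi} showed that when the matching LP is not tight, there is an
improving stemmed blossom or pair of blossoms, in whose weight the stem is counted
twice. Bayati, Borgs, Chayes and Zecchina~\cite{BBCZ}, in their analysis of belief
propagation for $b$-matchings, split an alternating walk at its first repeated vertices
to find an even cycle or two joined odd cycles. We cut walks in the same way, but we
bound each piece separately. This is similar in spirit to the argument of Chv\'atal and
Reed~\cite{CR} for random 2-SAT, which counts paths whose ends point back into the path
in place of closed walks.

\paragraph{Two-variable inequalities}
A dual certificate for \eqref{eq:F2F} solves a system of inequalities of the form
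$\pm(u_i+u_j)\le c_{ij}$. The standard way to solve such a system is to make two copies
of each variable, compute shortest-path potentials on the doubled graph, and take half
the difference of the two potentials; see, for example,~\cite{LM,Mine}. Formula
\eqref{eq:u} below is this construction in the language of alternating walks.

\section{Proof Techniques}
\label{sec:techniques}

Call the edges of $C^*$ red and all other edges blue. Moving from $x^*$ to another
feasible point adds mass to blue edges and removes the same mass from red edges at each
vertex. The obstacles to optimality are thus closed alternating walks whose blue weight
exceeds their red weight. In a Chernoff bound at parameter $\frac12$, an edge used once
by the walk contributes the small factor $e^{-\alpha_n/2}$. An edge used twice may
contribute the factor $1$, and this is the source of the difficulty in~\cite{BDTWX}.
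We avoid it in two steps.

The first step is to cut the walk as soon as it revisits a vertex, and to start afresh
from there. Each piece is a path with one closing edge, which we call a lollipop
(Figure~\ref{fig:cut}). The edges within a lollipop are distinct, so their weights are
independent. Different pieces may share edges, but this is harmless because we control
all lollipops simultaneously.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\small,
  v/.style={circle,fill=black,inner sep=1.2pt},
  re/.style={red,very thick},bl/.style={blue,thick,dashed}]
\begin{scope}
\node[v,label=above:$1$] (a1) at (0,0.7) {};
\node[v,label=below:$3$] (a3) at (0,-0.7) {};
\node[v,label=above:$2$] (a2) at (1,0) {};
\node[v,label=above:$5$] (a5) at (2.5,0) {};
\node[v,label=above:$4$] (a4) at (3.5,0.7) {};
\node[v,label=below:$6$] (a6) at (3.5,-0.7) {};
\draw[re] (a1)--(a2)--(a3) (a4)--(a5)--(a6);
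\draw[bl] (a1)--(a3) (a4)--(a6);
\draw[bl] (a2) to[bend left=20] (a5);
\draw[bl] (a2) to[bend right=20] (a5);
\end{scope}
\node at (4.5,0) {$=$};
\begin{scope}[xshift=4.5cm]
\node[v,label=above:$2$] (b2) at (1,0) {};
\node[v,label=above:$5$] (b5) at (2.5,0) {};
\node[v,label=above:$4$] (b4) at (3.5,0.7) {};
\node[v,label=below:$6$] (b6) at (3.5,-0.7) {};
\draw[re] (b4)--(b5)--(b6);
\draw[bl] (b2)--(b5) (b4)--(b6);
\end{scope}
\node at (9,0) {$+$};
\begin{scope}[xshift=10cm]
\node[v,label=above:$1$] (c1) at (0,0.7) {};
\node[v,label=below:$3$] (c3) at (0,-0.7) {};
\node[v,label=above:$2$] (c2) at (1,0) {};
\node[v,label=above:$5$] (c5) at (2.5,0) {};
\draw[re] (c1)--(c2)--(c3);
\draw[bl] (c2)--(c5) (c1)--(c3);
\end{scope}
\end{tikzpicture}
\caption{Here $C^*=(1,2,\ldots,6,1)$; red edges are solid and blue edges are dashed. The
alternating walk $(2,5,4,6,5,2,1,3,2)$ uses the edge $\{2,5\}$ twice. It is cut into the
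lollipops $(2,5,4,6,5)$ and $(5,2,1,3,2)$, neither of which repeats an edge.}
\label{fig:cut}
\end{figure}

The second step is needed because a lollipop can have more edges of one color than of
the other. For instance, there are about $n^2$ triangles with two blue edges and one red
edge, while the Chernoff bound $e^{-3\alpha_n/2}$ for each is only about $n^{-3/2}$ near
the threshold. We therefore subtract $\log(n/2)$ from every weight, which does not change
the optimal solutions of the LP. After this shift a blue edge contributes $\epsilon/n$
and a red edge contributes $\epsilon/2$, where $\epsilon=\sqrt{2n}\,e^{-\alpha_n/2}$. In
the count of lollipops, each blue edge accounts for a factor $n$ and each red edge for a
factor $2$. What remains is $\epsilon$ per edge, whatever the colors.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Graph Notations}

An edge is \emph{red} if it belongs to $C^*$ and \emph{blue} otherwise. An
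\emph{alternating walk} of length $|W|=m\ge0$ is a walk $W=(v_0,\ldots,v_m)$ in the
complete graph in which consecutive edges have different colors. Vertices and edges may
repeat. Such a walk is
\begin{itemize}
\item an \emph{alternating path} if $v_0,\ldots,v_m$ are distinct;
\item a \emph{lollipop} if $v_0,\ldots,v_{m-1}$ are distinct and $v_m=v_j$ for some $j<m$.
\end{itemize}
In a lollipop we have $j\le m-3$, because there are no loops and consecutive edges
differ. Hence a lollipop has $m\ge3$ distinct vertices, $m$ distinct edges and exactly
one cycle. The case $j=0$ is allowed.

Put $\tau\triangleq\log(n/2)$, and define the \emph{score} of an edge by
\[
s_e\triangleq\begin{cases}w_e-\tau&\text{if $e$ is blue,}\\
\tau-w_e&\text{if $e$ is red,}\end{cases}
\]
so that $s_e\in[-\infty,\infty)$. The score $s(W)$ of a walk is the sum of the scores of
its edges, counted with multiplicity.

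\subsection{Walk Decomposition and the Dual Certificate}

The first lemma is deterministic.

\begin{lemma}[Certificate]\label{lmm:cert}
If every lollipop has negative score, then $\xLP=x^*$.
\end{lemma}

\begin{proof}
There are finitely many lollipops, so we can choose $\eta>0$ such that
$t(W)\triangleq s(W)+\eta|W|$ is still negative on all of them.

If an alternating walk is not a path, then its initial segment up to the first return
to a visited vertex is a lollipop. Deleting this segment leaves a shorter alternating
walk and does not decrease $t$. Repeating the deletion, we end at one of the finitely
many alternating paths. Thus $t$ is bounded above on the set of all alternating walks.

For each vertex $i$, let $b_i$ be the supremum of $t(W)$ over the alternating walks from
$i$ that have length $0$ or begin with a blue edge. Define $r_i$ in the same way with
red in place of blue. These numbers are nonnegative and finite. Set
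\begin{equation}\label{eq:u}
u_i\triangleq\tfrac12\,(\tau+b_i-r_i).
\end{equation}
If the edge $ij$ is blue, then placing it in front of any walk in the definition of
$r_j$ gives a walk in the definition of $b_i$. The same holds with the colors exchanged.
Therefore
\begin{align*}
b_i-r_j&\ge w_{ij}-\tau+\eta\quad\text{if $ij$ is blue},\\
r_i-b_j&\ge\tau-w_{ij}+\eta\quad\text{if $ij$ is red}.
\end{align*}
Averaging each inequality with the one obtained by swapping $i$ and $j$ gives
\begin{equation}\label{eq:dual}
u_i+u_j\ge w_{ij}+\eta\quad\text{if $ij$ is blue},\qquad
u_i+u_j\le w_{ij}-\eta\quad\text{if $ij$ is red}.
\end{equation}
Now let $x\ne x^*$ be feasible. The vector $x-x^*$ sums to zero around each vertex, is
nonnegative on blue edges, and is nonpositive on red edges. By \eqref{eq:dual},
\[
\iprod{w}{x-x^*}=\sum_{i<j}(w_{ij}-u_i-u_j)(x_{ij}-x^*_{ij})
\le-\eta\,\|x-x^*\|_1<0.\qedhere
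\]
\end{proof}

\subsection{Enumeration of Lollipops}

The \emph{shape} of a lollipop $(v_0,\ldots,v_m)$ consists of its length $m$, the index
$j\in\{0,\ldots,m-3\}$ with $v_m=v_j$, and the color of its first edge. There are at most
$2(m-2)$ shapes of length $m$, and the shape determines the color of every edge.

\begin{lemma}[Enumeration]\label{lmm:count}
At most $n^k2^\ell$ lollipops have a given shape with $k$ blue and $\ell$ red edges.
\end{lemma}

\begin{proof}
View the shape as a bicolored graph on the $m=k+\ell$ positions $0,\ldots,m-1$. Its only
cycle contains two consecutive edges of the walk, one of which is blue. Deleting the
blue edges therefore leaves a forest with $m$ vertices and $\ell$ edges, which has
$m-\ell=k$ components (including isolated vertices). Root each component, and assign
vertices of $[n]$ to the positions from the roots outward. Each of the $k$ roots has at
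most $n$ choices. Each of the other $\ell$ positions has at most $2$, since it must be
adjacent on $C^*$ to the vertex assigned to its parent.
\end{proof}

\subsection{Completing the Proof}

Let $\epsilon\triangleq\sqrt{2n}\,e^{-\alpha_n/2}$. The error bound in \eqref{eq:main}
equals $8\epsilon^3$, so we may assume $\epsilon\le\frac12$. Since
$\int\sqrt{p/q}\,\diff Q=\int\sqrt{q/p}\,\diff P=e^{-\alpha_n/2}$, we have
\begin{equation}\label{eq:mgf}
\expect{e^{s_e/2}}=
\begin{cases}
e^{-\tau/2}e^{-\alpha_n/2}=\epsilon/n&\text{if $e$ is blue,}\\
e^{\tau/2}e^{-\alpha_n/2}=\epsilon/2&\text{if $e$ is red.}
\end{cases}
\end{equation}
Fix a lollipop $L$ with $k$ blue and $\ell$ red edges. Its edges are distinct, so their
scores are independent, and Markov's inequality gives
\[
\prob{s(L)\ge0}\le\expect{e^{s(L)/2}}=(\epsilon/n)^k(\epsilon/2)^\ell.
\]
By Lemma~\ref{lmm:count}, these probabilities add up to at most $\epsilon^m$ over the
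lollipops of any one shape of length $m$. Lemma~\ref{lmm:cert} and the union bound now
give
\[
1-\prob{\xLP=x^*}\le\sum_{L}\prob{s(L)\ge0}
\le\sum_{m\ge3}2(m-2)\,\epsilon^m=\frac{2\epsilon^3}{(1-\epsilon)^2}\le8\epsilon^3.
\]
This is \eqref{eq:main}. The bound does not depend on $x^*$ and tends to $0$ when
$\alpha_n-\log n\to+\infty$, so Theorem~\ref{thm:main} is proved.\qed

\section{Extension to Hidden Graphs with Known Degrees}
\label{sec:extension}

The argument used only the degrees of $C^*$, so it applies to other hidden graphs as
well.

\begin{theorem}\label{thm:general}
In Definition~\ref{def:model}, replace $C^*$ by any simple graph on $[n]$ with known
degrees $d_1,\ldots,d_n\le d$, where $d\ge1$. In \eqref{eq:F2F}, replace the degree
constraints by $\sum_{j\ne i}x_{ij}=d_i$. Then the indicator vector of the hidden graph
is the unique optimum with probability at least $1-(4dne^{-\alpha_n})^{3/2}$.
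\end{theorem}

\begin{proof}
Color the hidden edges red, and take $\tau=\log(n/d)$ and
$\epsilon=\sqrt{dn}\,e^{-\alpha_n/2}$. Lemma~\ref{lmm:cert} and its proof are unchanged.
Each vertex has at most $d$ red neighbors, so the bound in Lemma~\ref{lmm:count} becomes
$n^kd^\ell$. The two values in \eqref{eq:mgf} become $\epsilon/n$ and $\epsilon/d$. The
same sum bounds the error probability by $8\epsilon^3=(4dne^{-\alpha_n})^{3/2}$.
\end{proof}

In particular, the fractional $d$-factor LP recovers a hidden $d$-regular graph with
high probability when $\alpha_n-\log(dn)\to+\infty$. This condition need not be optimal
if more is known about the graph than its degrees. For $2k$-nearest neighbor graphs with
$2\le k\le n^{o(1)}$, for example, maximum likelihood already succeeds when
$\liminf\alpha_n/\log n>\frac12$~\cite{DWXY-NN}.

\begin{thebibliography}{99}

\bibitem{BDTWX}
V.~Bagaria, J.~Ding, D.~Tse, Y.~Wu, and J.~Xu.
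Hidden Hamiltonian cycle recovery via linear programming.
\emph{Operations Research}, 68(1):53--70, 2020. arXiv:1804.05436.

\bibitem{BBCZ}
M.~Bayati, C.~Borgs, J.~Chayes, and R.~Zecchina.
Belief propagation for weighted $b$-matchings on arbitrary graphs and its relation to
linear programs with integer solutions.
\emph{SIAM Journal on Discrete Mathematics}, 25(2):989--1011, 2011. arXiv:0709.1190.

\bibitem{CR}
V.~Chv\'atal and B.~Reed.
Mick gets some (the odds are on his side).
In \emph{33rd Annual Symposium on Foundations of Computer Science}, pages 620--627, 1992.

\bibitem{DWXY-NN}
J.~Ding, Y.~Wu, J.~Xu, and D.~Yang.
Consistent recovery threshold of hidden nearest neighbor graphs.
arXiv:1911.08004, 2019.

\bibitem{DWXY-match}
J.~Ding, Y.~Wu, J.~Xu, and D.~Yang.
The planted matching problem: Sharp threshold and infinite-order phase transition.
arXiv:2103.09383, 2021.

\bibitem{Edmonds}
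J.~Edmonds.
Paths, trees, and flowers.
\emph{Canadian Journal of Mathematics}, 17:449--467, 1965.

\bibitem{GSXY}
J.~Gaudio, C.~Sandon, J.~Xu, and D.~Yang.
Phase transitions in planted $k$-factor recovery.
arXiv:2503.08984, 2025.

\bibitem{HL}
Z.~Hou and J.~Liu.
Recovery thresholds for hidden weighted sparse graphs.
arXiv:2606.14335, 2026.

\bibitem{LM}
S.~K. Lahiri and M.~Musuvathi.
An efficient decision procedure for UTVPI constraints.
In \emph{Frontiers of Combining Systems (FroCoS)}, 2005.

\bibitem{Mine}
A.~Min\'e.
The octagon abstract domain.
\emph{Higher-Order and Symbolic Computation}, 19(1):31--100, 2006.

\bibitem{Sanghavi}
S.~Sanghavi.
Equivalence of LP relaxation and max-product for weighted matching in general graphs.
arXiv:0705.0760, 2007.

\end{thebibliography}

\end{document}
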